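\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
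\newcommand{\SNak}{\mathrm{SNak}}

\title[A Le Potier-type isomorphism]{A short proof of a Le Potier-type isomorphism\\ with multiplier ideals,\\ and a counterexample for $p$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Liu, Yang and Zhou stated two Le Potier-type isomorphisms for strongly Nakano semi-positive singular Hermitian metrics. We give a short proof of the first, in full generality, whose analytic inputs are H\"ormander's estimate and Nadel's theorem. The second, which concerns $p$-forms on the projectivized bundle, is false as stated. We give a counterexample over $\PP^1$ and determine exactly when it holds over all open subsets of the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$ carrying a holomorphic vector bundle $E$ of rank $r$. Write $\pi:Y=\PP(E^*)\to X$ for the bundle of lines in $E^*$, and $L=\calO_Y(1)$. Two classical results transfer cohomology from $E$ to $L$. For a holomorphic vector bundle $W$ on $X$ and $m\ge1$, Kobayashi--Ochiai \cite{KO70} identified $H^q(X,W\otimes S^mE)$ with $H^q(Y,\pi^*W\otimes L^m)$. Le Potier \cite{LP75} identified $H^q(X,\Omega^p_X\otimes E)$ with $H^q(Y,\Omega_Y^p\otimes L)$, and Schneider \cite{Sch74} later derived this from the theorems of K\"unneth and Bott.

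This note concerns the analogues of these results for a \emph{singular Hermitian metric} $h$ on $E$, that is, a measurable Hermitian form which is finite and positive definite almost everywhere. Following de Cataldo \cite{dC98}, let $\calE(h)$ be the sheaf of holomorphic sections $s$ of $E$ with $|s|_h^2$ locally integrable. Define $S^m\calE(S^mh)\subset\calO(S^mE)$ in the same way. Let $h_L$ be the quotient metric on $L$, and put
\[
\calI_m:=\calI(h_L^{m+r}\otimes\pi^*\det h^*)\subset\calO_Y .
\]
The relevant positivity notion is due to Wu. We use it in the form of \cite[Definition 1.1]{LLYZ}.

\begin{definition}
The metric $h$ is \emph{Griffiths semi-positive} if $|u|^2_{h^*}$ is plurisubharmonic (psh) for every local holomorphic section $u$ of $E^*$. It is \emph{strongly Nakano semi-positive}, written $(E,h)\ge_\SNak0$, if in addition $h_L^{r+1}\otimes\pi^*\det h^*$ has psh local weights.
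\end{definition}

The main theorem of Liu--Liu--Yang--Zhou \cite[Theorem 1.3]{LLYZ} asserts that, if $(E,h)\ge_\SNak0$, then for all $W$, $m\ge1$ and $p,q\ge0$,
\begin{align}
H^q(X,W\otimes S^m\calE(S^mh))&\simeq H^q(Y,\pi^*W\otimes L^m\otimes\calI_m),\label{A}\\
H^q(X,\Omega_X^p\otimes\calE(h))&\simeq H^q(Y,\Omega^p_Y\otimes L\otimes\calI_1).\label{B}
\end{align}
We give a short proof of \eqref{A} with no additional hypothesis. We do not prove \eqref{B} in this generality, because \emph{it is false}: Example \ref{ex} has $X=\PP^1$, $r=2$, $p=q=1$, and only the left side vanishes. Part (ii) below says what remains true.

\begin{theorem}[Main Theorem]\label{main}
Suppose that $(E,h)\ge_\SNak0$.
\begin{enumerate}[\rm(i)]
\item The isomorphism \eqref{A} holds for every holomorphic vector bundle $W$, every $m\ge1$ and every $q\ge0$.
\item The isomorphism \eqref{B} holds if $p=0$ or $q=0$. Moreover, the following are equivalent:
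\begin{enumerate}[\rm(a)]
\item \eqref{B} holds for all $p,q$, with $X$ replaced by any of its open subsets;
\item $\calI_1=\calJ\cdot\calO_Y$ for a coherent ideal sheaf $\calJ\subset\calO_X$.
\end{enumerate}
\end{enumerate}
\end{theorem}

As in \cite{LLYZ}, part (i) is reduced by Leray's theorem to computing $\pi_*(L^m\otimes\calI_m)$ and showing that the higher direct images vanish. The vanishing is the substantial point. In \cite{LLYZ} it is obtained generically from the Ohsawa--Takegoshi theorem, the theorems of Remmert and Grauert, and Kodaira vanishing. It is then extended to all of $X$ by torsion-freeness, which comes from an injectivity theorem for pseudo-effective line bundles. One could instead quote Matsumura's relative vanishing theorem \cite[Theorem 1.7]{Mat22}, but that rests on an injectivity theorem too, and on Cao's vanishing theorem.

Our proof uses none of these results. Locally, the weight of $h_L^{m+r}\otimes\pi^*\det h^*$ differs from a Fubini--Study weight by at most a multiple of $|\log\det h^*|$. A small convex combination therefore makes it strictly psh without changing its multiplier ideal, and Nadel's theorem applies directly. The openness statement needed here is proved in Lemma \ref{open} by one application of H\"ormander's estimate. The direct image is found by choosing an orthonormal basis in each fiber.

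The individual devices are known. Perturbing by a convex combination is the usual way to reach Nadel's theorem for big line bundles; see \cite{Mat13} for the relation of this vanishing to openness, and \cite{Fuj17} for a use of openness in relative vanishing. The determinant bound \eqref{det} is also used in \cite{PT18,LXYZ}. Lemma \ref{open} is a form of the strong openness theorem of Guan--Zhou \cite{GZ15a}. Its proof follows their scheme of cutting off, solving $\dbar$ and using the closedness of ideals \cite{GZ15b}, and is close to the arguments in \cite{NW,LXYZ,Chen}. Our contribution is the resulting direct proof of (i), together with the criterion in (ii) and the counterexample.

The plan of the note is the following.
\begin{itemize}
\item Section \ref{prelim} fixes notation, states the results we quote, and proves the openness lemma.
\item Section \ref{proof} proves Theorem \ref{main}.
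\item Section \ref{counter} gives the counterexample to \eqref{B}. It is independent of Section \ref{proof}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Notation and local weights}\label{local}
Psh functions are not identically $-\infty$. Identities and inequalities between weights are understood almost everywhere. The ideal $\calI(\psi)$ consists of the holomorphic germs $g$ with $|g|^2e^{-\psi}$ locally integrable. Numbered references to \cite{LLYZ} and \cite{Mat22} are to the arXiv versions.

Suppose $(E,h)\ge_\SNak0$. Given $x\in X$, trivialize $E$ over a coordinate ball $B$ centered at $x$, with coordinates $z$, so that $\pi^{-1}(B)=B\times\PP^{r-1}$. Let $w=(w_1,\dots,w_r)$ be the fiber coordinates on $E^*$ and $H(z)$ the matrix of $h^*$. Set
\[
\varphi=\log|w|^2_{H(z)},\qquad \varphi_0=\log|w|^2,\qquad \delta=\log\det H .
\]
Thus $\varphi$ is the weight of $h_L$, and $\varphi_0$ is the Fubini--Study weight on $\calO(1)$.

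Griffiths semi-positivity implies that $\varphi$ and $\delta$ are psh \cite{Rau15,PT18}. Indeed, convolving $H$ with radial mollifiers and adding small multiples of $\mathrm{Id}$ gives smooth Griffiths semi-negative metrics decreasing to $H$, and for smooth metrics both facts are standard. It follows that for $m\ge1$
\begin{equation}\label{psi}
\psi:=(m+r)\varphi-\delta=\big((r+1)\varphi-\delta\big)+(m-1)\varphi
\end{equation}
is a psh weight on $\calO(m+r)$. By definition $\calI_m=\calI(\psi)$.

The diagonal entries of $H$ are psh, hence locally bounded. After shrinking $B$ and rescaling the frame, all eigenvalues of $H$ lie in $[0,1]$. Their product is then at most the smallest of them, so $(\det H)\,\mathrm{Id}\le H\le\mathrm{Id}$. In terms of weights,
\begin{equation}\label{det}
\varphi_0+\delta\le\varphi\le\varphi_0,\qquad \delta\le0 .
\end{equation}

\subsection{Classical results used in the proof}

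\begin{theorem}[H\"ormander's estimate; see \cite{Dem82}]\label{hor}
On a ball $D\subset\CC^d$, let $\psi$ be psh, let $\phi$ be smooth and strictly psh, and let $f$ be a smooth $\dbar$-closed $(0,1)$-form. Then $\dbar u=f$ has a solution with
\[
\int_D|u|^2e^{-\psi-\phi}\le\int_D|f|^2_{\ddbar\phi}\,e^{-\psi-\phi},
\]
provided that the right side is finite.
\end{theorem}

\begin{theorem}[Nadel {\cite{Nad90}, \cite[(5.7), (5.11)]{Dem12}}]\label{nadel}
The multiplier ideal sheaf of a psh weight is coherent. If $(M,\omega)$ is a weakly pseudoconvex K\"ahler manifold and $\psi$ is a weight on a line bundle $F$ with $\ddbar\psi\ge\omega$, then $H^k(M,K_M\otimes F\otimes\calI(\psi))=0$ for $k\ge1$.
\end{theorem}

We also use that every ideal $J\subset\calO_{\CC^d,0}$ is \emph{closed}: if holomorphic functions with germs in $J$ converge uniformly near $0$, then the germ of the limit is in $J$. This holds because membership in $J+\mathfrak m^k$ is a linear condition on finitely many Taylor coefficients, and $J=\bigcap_k(J+\mathfrak m^k)$ by Krull's theorem.

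\subsection{An openness lemma}

\begin{lemma}\label{open}
If $\psi$ and $\tau\le0$ are psh near $0\in\CC^d$, then $\calI(\psi)_0=\bigcup_{\eps>0}\calI(\psi+\eps\tau)_0$.
\end{lemma}

\begin{proof}
The union increases as $\eps$ decreases, so it is an ideal $J\subset\calI(\psi)_0$. Let $g\in\calI(\psi)_0$. Choose a ball $D$ about $0$, with all data defined near $\overline D$, such that $\int_D|g|^2e^{-\psi}<\infty$. By dominated convergence,
\[
a_\eps:=\int_{D\cap\{\eps\tau\le-1\}}|g|^2e^{-\psi}\longrightarrow0\qquad(\eps\to0).
\]
After subtracting a constant from $\tau$, take smooth strictly psh functions $\tau_j\le0$ decreasing to $\tau$ on $D$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

Put $t=\eps\tau_j$ and $\phi=t+e^t$. Since $\ddbar\phi\ge e^t\sqrt{-1}\,\partial t\wedge\dbar t$, we have $|\dbar t|^2_{\ddbar\phi}\le e^{-t}$. The form $f=\dbar(\chi(t)g)=g\chi'(t)\dbar t$ is supported in $\{-2\le t\le-1\}\subset\{\eps\tau\le-1\}$. As $t\le\phi\le t+1$, Theorem \ref{hor} gives $u$ with
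\[
\dbar u=f,\qquad \int_D|u|^2e^{-\psi-t}\le Ca_\eps,\qquad C=e^5\sup|\chi'|^2 .
\]
The function $G=\chi(t)g-u$ is holomorphic. From $\chi(t)^2e^{-t}\le e^2$ and $e^{-t}\ge1$ we get
\[
\int_D|G|^2e^{-\psi-\eps\tau_j}\le2e^2\int_D|g|^2e^{-\psi}+2Ca_\eps,
\qquad
\int_D|G-g|^2e^{-\psi}\le2(1+C)a_\eps .
\]
Let $j\to\infty$. Since $\psi$ is bounded above, Montel's theorem and Fatou's lemma give a holomorphic $G_\eps$ satisfying both bounds with $\tau$ in place of $\tau_j$. The first bound says that $G_\eps\in J$. The second says that $G_\eps\to g$ locally uniformly as $\eps\to0$. Since $J$ is closed, $g\in J$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Throughout this section $(E,h)\ge_\SNak0$, and the notation is that of Section \ref{local}.

\subsection{Proof of Theorem \ref{main}-(i)}

\begin{proposition}\label{direct}
Under the identification $\pi_*L^m=S^mE$, we have $\pi_*(L^m\otimes\calI_m)=S^m\calE(S^mh)$.
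\end{proposition}

\begin{proof}
A section $s$ of $S^mE$ over $B$, or equivalently of $L^m$ over $\pi^{-1}(B)$, is a homogeneous polynomial of degree $m$ in $w$ with coefficients holomorphic in $z$. Let $\sigma$ be the contraction of $dw_1\wedge\dots\wedge dw_r$ with the Euler field, and let $|\sigma|^2=(\sqrt{-1})^{(r-1)^2}\sigma\wedge\overline\sigma$. For each $z$ with $H(z)>0$, consider
\[
Q_z(s)=\int_{\PP^{r-1}}|s|^2e^{-\psi}|\sigma|^2
=\int_{\PP^{r-1}}\frac{|s(z,w)|^2}{|w|_{H(z)}^{2(m+r)}}\,\det H(z)\,|\sigma|^2 .
\]
The product $\det H(z)\,|\sigma|^2$ is unchanged by a linear change of the coordinates $w$, so we may compute in $H(z)$-orthonormal coordinates. Then $Q_z$ and $|\cdot|^2_{S^mh(z)}$ become the squares of two \emph{fixed} norms on the finite-dimensional space of forms of degree $m$. Hence
\[
C^{-1}|s|^2_{S^mh}(z)\le Q_z(s)\le C|s|^2_{S^mh}(z)
\]
with $C$ depending only on $m$ and $r$. By Tonelli's theorem and the properness of $\pi$, the function $|s|^2_{S^mh}$ is integrable near $x$ if and only if $|s|^2e^{-\psi}$ is integrable near every point of $\pi^{-1}(x)$.
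\end{proof}

\begin{lemma}\label{vanish}
For all sufficiently small balls $B$ centered at $x$ and all $k\ge1$, we have $H^k(\pi^{-1}(B),L^m\otimes\calI_m)=0$.
\end{lemma}

\begin{proof}
Put $N=m+r$ and $\tau=N\delta$, a non-positive psh function. By \eqref{psi} and \eqref{det},
\[
N\varphi_0+\tau\le\psi\le N\varphi_0-\tau .
\]
So for $0<\eps<1$ the weight $\psi_\eps=(1-\eps)\psi+\eps(N\varphi_0+\tau)$ on $\calO(N)$ satisfies
\begin{equation}\label{sandwich}
\psi+2\eps\tau\le\psi_\eps\le\psi .
\end{equation}

Near each point of $\pi^{-1}(x)$, the coherent sheaf $\calI(\psi)$ is generated by finitely many functions. By Lemma \ref{open}, they lie in $\calI(\psi+2\eps\tau)$ near that point for all small $\eps$. The fiber is compact, so one $\eps$ gives $\calI(\psi+2\eps\tau)=\calI(\psi)$ on $\pi^{-1}(B)$ for all small $B$. By \eqref{sandwich}, we then have $\calI(\psi_\eps+|z|^2)=\calI(\psi)=\calI_m$ there.

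Since $\psi$ and $\tau$ are psh,
\[
\ddbar(\psi_\eps+|z|^2)\ge\eps N\ddbar\varphi_0+\ddbar|z|^2 .
\]
The right side is a K\"ahler form on the weakly pseudoconvex manifold $M=B\times\PP^{r-1}$. As $K_M\otimes\calO(N)\simeq\calO(m)=L^m$, Theorem \ref{nadel} completes the proof.
\end{proof}

Because $W$ is locally free, Proposition \ref{direct} and Lemma \ref{vanish} show that $\pi^*W\otimes L^m\otimes\calI_m$ has direct image $W\otimes S^m\calE(S^mh)$ and no higher direct images. The Leray spectral sequence now gives \eqref{A}. This proves Theorem \ref{main}-(i). \qed

\begin{remark}
The two variants of \eqref{A} in \cite[Remark 1.4(iii), Theorem 1.6(i)]{LLYZ} follow in the same way. First, multiplying $h$ by a smooth positive function changes none of the sheaves, so it suffices that $(E,he^{-\phi})\ge_\SNak0$ locally for some smooth $\phi$. Second, if $h$ is only Griffiths semi-positive, the proof applies to the psh weight $N\varphi$ in place of $\psi$, with $S^mh\otimes\det h$ in place of $S^mh$.
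\end{remark}

\subsection{Proof of Theorem \ref{main}-(ii)}
Write $\calI=\calI_1$ and
\[
\calF^p=\pi^*\Omega_X^p\otimes L\otimes\calI\ \subset\ \calG^p=\Omega^p_Y\otimes L\otimes\calI,
\qquad \calK_t=\Omega^t_{Y/X}\otimes L\otimes\calI .
\]
By part (i), the left side of \eqref{B} is $H^q(Y,\calF^p)$. On $B\times\PP^{r-1}$ we have
\begin{equation}\label{split}
\calG^p=\calF^p\oplus\bigoplus_{t=1}^{p}\pi^*\Omega_X^{p-t}\otimes\calK_t .
\end{equation}
Call a sheaf \emph{null} if its direct images $R^k\pi_*$ vanish for all $k\ge0$. Bott's theorem \cite{Bot57} gives $H^k(\PP^{r-1},\Omega^t(1))=0$ for $k\ge0$ and $t\ge1$. By K\"unneth's formula, $\Omega^t_{Y/X}\otimes L$ is therefore null for $t\ge1$. In particular its subsheaf $\calK_t$ has $\pi_*\calK_t=0$. Hence $\pi_*\calG^p=\pi_*\calF^p$, which proves \eqref{B} for $q=0$. For $p=0$ it is a case of (i).

\smallskip
\emph{(b) implies (a).} Since $\pi$ is flat, $\calI=\pi^*\calJ$. Locally $\calJ$ has a finite free resolution. Pulling it back and tensoring with $\Omega^t_{Y/X}\otimes L$, we obtain a finite resolution of $\calK_t$ by null sheaves for each $t\ge1$. Thus $\calK_t$ is null, and so is $\calG^p/\calF^p$ by \eqref{split}. Therefore $\calF^p$ and $\calG^p$ have the same cohomology on $\pi^{-1}(U)$ for every open $U\subset X$.

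\smallskip
\emph{(a) implies (b).} For small balls $B$ and $q\ge1$, condition (a), part (i) and Lemma \ref{vanish} give
\[
H^q(\pi^{-1}(B),\calG^t)\simeq H^q(\pi^{-1}(B),\calF^t)=0 .
\]
Since $\calK_t$ is a direct summand of $\calG^t$ and $\pi_*\calK_t=0$, the sheaf $\calK_t$ is null for $t\ge1$. Over $B$, the exterior powers of the Euler sequence are locally split, so they give exact sequences
\[
0\to\calK_t\to(L^{1-t}\otimes\calI)^{\oplus\binom rt}\to\calK_{t-1}\to0\qquad(2\le t\le r).
\]
Hence $L^{-j}\otimes\calI$ is null for $1\le j\le r-1$.

We finish with a relative form of the Castelnuovo--Mumford argument \cite[Lecture 14]{Mum66}. Fix $y=(x,a)\in B\times\PP^{r-1}$. The submanifold $S=B\times\{a\}$, with ideal $\calI_S$, is cut out by $r-1$ linear forms in $w$. Let $C^\bullet$ be their Koszul complex tensored with $\calI$. Its terms are
\[
C^{-j}=(L^{-j}\otimes\calI)^{\oplus\binom{r-1}{j}}\qquad(0\le j\le r-1).
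\]
We compute the hyper-direct image $\mathbb R^0\pi_*C^\bullet$ in two ways.
\begin{itemize}
\item All terms except $C^0=\calI$ are null, so it equals $\pi_*\calI$.
\item The cohomology sheaves of $C^\bullet$ are supported on $S$, which maps isomorphically to $B$. They thus have no higher direct images, so it equals $\pi_*\mathcal H^0(C^\bullet)=\pi_*(\calI/\calI_S\calI)$.
\end{itemize}
Consequently the natural map $(\pi_*\calI)_x\to(\calI/\calI_S\calI)_y$ is bijective. By Nakayama's lemma, $\calI_y$ is generated by the ideal $\calJ:=\pi_*\calI\subset\calO_X$. As $y$ is arbitrary, $\calI=\calJ\cdot\calO_Y$. Finally, $\calJ|_B$ is then the image of $\calI$ in $\calO_S\simeq\calO_B$, so $\calJ$ is coherent. \qed

\section{A counterexample}\label{counter}

\begin{example}\label{ex}
Let $X=\PP^1$, with homogeneous coordinates $[x_0:x_1]$ and $|x|^2=|x_0|^2+|x_1|^2$. Let $E=\calO(3)\oplus\calO(3)$, so that $Y=\PP^1\times\PP^1$ and $L=\calO(3,1)$. In the standard frames over the charts $x_0=1$ and $x_1=1$, define $h^*$ by
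\[
H=|x_1|^2|x|^2\begin{pmatrix}|x|^2&0\\0&|x_1|^2\end{pmatrix}.
\]
For a holomorphic section $u$ of $E^*$, the function $|u|^2_H$ is a sum of squared moduli of holomorphic functions. So $h$ is Griffiths semi-positive. Since $\det H=|x_1|^6|x|^6$, the weight of $h_L^3\otimes\pi^*\det h^*$ is
\[
\psi=3\log\big(|x_0w_1|^2+|x_1w_1|^2+|x_1w_2|^2\big),
\]
which is psh. Thus $(E,h)\ge_\SNak0$.

The only pole of $\psi$ is the point $y$ where $x_1=w_1=0$. In the coordinates $z=x_1/x_0$ and $\zeta=w_1/w_2$ centered there, $\psi=3\log(|z|^2+|\zeta|^2)+O(1)$. Integration in polar coordinates gives $\calI_1=\mathfrak m_y^2$.

The metric $h$ is smooth away from $z=0$. Near $z=0$ it is comparable to $\mathrm{diag}(|z|^{-2},|z|^{-4})$. Hence $\calE(h)\simeq\calO(2)\oplus\calO(1)$, and
\[
H^1(X,\Omega_X^1\otimes\calE(h))=H^1(\PP^1,\calO\oplus\calO(-1))=0 .
\]

On the other hand, $\Omega^1_Y\otimes L=\calO(1,1)\oplus\calO(3,-1)$, and $\calO(3,-1)$ has no cohomology. The exact sequence
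\[
0\to\calO(3,-1)\otimes\mathfrak m_y^2\to\calO(3,-1)\to\calO_Y/\mathfrak m_y^2\to0
\]
gives $H^1(Y,\calO(3,-1)\otimes\mathfrak m_y^2)\simeq\CC^3$. Therefore
\[
\dim H^1(Y,\Omega_Y^1\otimes L\otimes\calI_1)\ge3 ,
\]
and \eqref{B} fails for $p=q=1$.
\end{example}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item The step of \cite{LLYZ} that fails is Lemma 3.10(ii). Its proof shows that $R^q\pi_*\calG^p$ vanishes at general points for $q\ge1$, but the torsion-freeness theorem for adjoint bundles does not apply to $\calG^p$. In Example \ref{ex}, $R^1\pi_*\calG^1$ is a skyscraper sheaf of length $3$.
\item The example has the form $(F\otimes\det F,\,g\otimes\det g)$, where $F=\calO(1)^{\oplus2}$ and $g^*=\mathrm{diag}(|x|^2,|x_1|^2)$. It therefore also contradicts \cite[Theorem 1.6(ii)]{LLYZ}.
\item The injectivity and vanishing theorems of \cite{LLYZ} invoke only isomorphisms of type \eqref{A}, so the example does not affect them.
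\end{enumerate}
\end{remark}

\end{document}
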